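\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:gauge}}
\newtheorem*{thmB}{Theorem \ref{thm:range}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Discrete diffuse tomography]{Identifiability and consistency results for discrete diffuse tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Discrete diffuse tomography asks for the scattering probabilities inside an array of voxels, given the probabilities of passage between its boundary faces. Explicit solutions are known for planar arrays and for the $2\times2\times2$ cube. We solve the problem for every size, shape and dimension, under an explicit generic condition on each voxel. The data determine the model up to a $GL_2$ gauge on each interior face. For rectangular arrays we give an inversion formula and necessary and sufficient conditions for a matrix to be the data of such a model with real entries. We also show that adding the mean time of flight generically determines the probability of every photon path. Finally, in the six-flux model the stationary data determine all parameters whenever forward and sideways probabilities differ.

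\smallskip
\noindent\textit{Keywords:} Diffuse tomography, Identifiability, Markov chains, Consistency conditions
\end{abstract}

\maketitle

\section{Introduction}

Optical tomography seeks to image a body with low energy light. Such light is scattered many times, so the route of a photon from source to detector is unknown, and the measurements depend nonlinearly on the medium. Two questions precede any numerical reconstruction. The first is \textit{identifiability}: which features of the medium are fixed by exact measurements? The second is \textit{consistency}: which measurements can occur at all?

Singer, Gr\"unbaum, Kohn and Zubelli \cite{SGKZ} proposed a discrete model for this situation; see also \cite{GLZ}. The body is divided into voxels. A photon that enters a voxel is either absorbed or leaves through one of its faces, with probabilities that depend on the voxel and on the face of entry. The data form a matrix $Q$, whose entries are the probabilities that a photon injected at one boundary face emerges at another. For an $n\times n\times n$ array there are $36n^3$ unknowns and $36n^4$ measurements. Gr\"unbaum \cite{G01,G03} has put forward this model as a source of nonlinear inverse problems on networks. We study the following basic one.

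\begin{ques}
For an array of arbitrary size, what does $Q$ determine, and which matrices $Q$ occur?
\end{ques}

We call a model \textit{nondegenerate} if certain minors of the transition matrix of each voxel are nonzero (Definition \ref{def:nondeg}). This holds generically, and it holds whenever all forward scattering probabilities exceed $1/2$. An interior face carries two fluxes, one in each direction. Replacing them by two independent linear combinations cannot be detected from outside, and we call this a \textit{gauge transformation}.

\begin{thm}\label{thm:gauge}
A nondegenerate model is determined by $Q$ up to a gauge transformation.
\end{thm}

\begin{thm}\label{thm:range}
A real matrix is the data of a nondegenerate model on a rectangular array if and only if its rank across each coordinate plane is at most the area of the cut, and its checkerboard minors are nonzero.
\end{thm}

Precise statements appear in Sections \ref{sec:gauge} and \ref{sec:range}. Theorem \ref{thm:gauge} holds for any finite set of voxels in any dimension, and more generally for scatterers placed on any arrangement of lines. Section \ref{sec:remove} gives two ways to reduce or remove the gauge: measuring the mean time of flight, or assuming that each voxel has the symmetry of a cube.

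The closest earlier work is that of Gr\"unbaum, Patch and Matusevich. Patch found that cuts force submatrices of $Q$ to have low rank \cite{P94a}, and gave a recursive inversion for square planar arrays, with free parameters \cite{P95}. The $2\times2\times2$ cube was studied in \cite{P94b,G01}. Gr\"unbaum and Matusevich obtained explicit formulas, using time of flight, for the $2\times2$ array and for cube and hypercube networks \cite{GM02,GM04}. We know of no earlier solution for three-dimensional arrays of general size, and of no proof that a list of consistency conditions for them is sufficient.

Two of our tools come from elsewhere. Continuing Cauchy data into a network and then removing a boundary element is the method of Curtis and Morrow for planar resistor networks \cite{CM90}, whose response matrices they characterized in \cite{CM91}. That prescribed losses can eliminate a diagonal scaling ambiguity was shown, in a local form for compartment models, by Meshkat, Sullivant and Eisenberg \cite{MSE}. We use a global form of this idea in Corollary \ref{cor:abs}.

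Our results concern exact data on the whole boundary. In Theorem \ref{thm:range} the transition matrices may have entries of either sign. We obtain positivity only near the data of a given positive model.

Section \ref{sec:model} defines the models, and Section \ref{sec:ident} defines gauge equivalence and nondegeneracy. Section \ref{sec:gauge} proves Theorem \ref{thm:gauge}, and Section \ref{sec:remove} treats time of flight and the six-flux model. Section \ref{sec:range} proves Theorem \ref{thm:range}. Section \ref{sec:ex} contains examples.

\section{Transport models and their input-output matrices}\label{sec:model}

We first describe a class of networks that contains all voxel arrays.

\begin{defn}
A \textit{line network} consists of a finite set $X\subset\R^d$ of \textit{sites} and a finite family of \textit{tracks}. A track is a line together with a nonempty set of sites on it. Each site $x$ belongs to $k_x\ge2$ tracks, no two of them parallel. The sites of a track cut its line into \textit{edges}. The bounded edges are \textit{interior}, and the two unbounded ones are \textit{ports}. We write $\E$ for the set of interior edges.
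\end{defn}

Tracks interact only at the sites that they share. A finite set of unit voxels in dimension $d\ge2$ gives a line network. Its sites are the voxel centers, its tracks are the maximal straight rows of consecutive voxels, and its edges correspond to the faces.

A \textit{state} is an edge with a direction of travel. Thus $2k_x$ states enter the site $x$, and $2k_x$ leave it.

\begin{defn}
A \textit{model} $P$ assigns to each site $x$ a real matrix $P_x=(P_x(t,s))$, where $s$ runs over the states entering $x$ and $t$ over those leaving $x$. A \textit{solution} assigns a flux $u_s$ to each state so that
\[
u_t=\sum_{s}P_x(t,s)\,u_s\qquad\text{for each $x$ and each $t$ leaving $x$.}
\]
Its \textit{input} and \textit{output} are its vectors of inward and outward fluxes on the ports. The model is \textit{well posed} if each input belongs to exactly one solution. The matrix taking input to output is then denoted by $Q(P)$.
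\end{defn}

A model is \textit{physical} if its entries are nonnegative and its column sums are at most one. The deficits $1-\sum_tP_x(t,s)$ are the \textit{absorption probabilities}. An entry is \textit{forward} if $t$ continues $s$ along the same track in the same direction.

A \textit{path} $\pi$ is a sequence of consecutive states that begins by entering at a port and ends by leaving at a port. Its \textit{weight} $P^\pi$ is the product of the entries that it uses, and $|\pi|$ is the number of factors. In a physical model with positive forward entries, a photon can escape from every state. Such a model is therefore well posed, and $Q(P)_{qp}=\sum_\pi P^\pi$, summed over the paths from $p$ to $q$.

\begin{ex}\label{ex:six}
A \textit{$2d$-flux model} on a set of voxels is a physical model with three parameters per voxel. A photon in $x$ goes forward with probability $\alpha_x$, backward with probability $\beta_x$, and through each of the other $2d-2$ faces with probability $\gamma_x>0$. A photon can again escape from every state, so the model is well posed. For $d=3$ this is the six-flux model.
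\end{ex}

\section{Gauge equivalence and nondegeneracy}\label{sec:ident}

In this section we forget the distinction between entering and leaving. Let $\Lambda$ be either $\R$ or the ring $\R[\epsilon]/(\epsilon^2)$. The second choice will let us differentiate. A square matrix over this ring is invertible exactly when its reduction modulo $\epsilon$ is.

For each edge $e$, let $V_e=\Lambda^2$ be the space of its two fluxes. A \textit{system} $R$ is a family of submodules $R_x\subset\bigoplus_{e\ni x}V_e$. Its solutions are the elements of $\bigoplus_eV_e$ whose restriction to the edges at $x$ lies in $R_x$ for each $x$. Its \textit{boundary space} is the set of restrictions of solutions to the ports. A model gives a system by taking $R_x$ to be the graph of $P_x$. If the model is well posed, its boundary space is the graph of $Q(P)$.

\begin{defn}
A \textit{gauge transformation} is a family $g=(g_e)$ with $g_e\in GL(V_e)$ and $g_e=I$ on all ports. It sends $R$ to the system with modules $(\bigoplus_{e\ni x}g_e)R_x$. Two models are \textit{gauge equivalent} if their systems are related in this way.
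\end{defn}

A gauge transformation carries solutions to solutions, so it preserves the boundary space.

A linear function $h$ on $\R^d$ that is nonconstant on the tracks through $x$ divides the edges at $x$ into $k_x$ \textit{lower} and $k_x$ \textit{upper} edges. If $h$ is nonconstant on all tracks, we call it a \textit{height}. Each track then has one lower port.

\begin{defn}\label{def:nondeg}
A system is \textit{nondegenerate} if, for every site $x$ and every linear function nonconstant on the tracks through $x$, the projection of $R_x$ to the sum of the $V_e$ over the lower edges is bijective.
\end{defn}

This property is gauge invariant, and by perturbation it is enough to test heights. For a model, it asks for the invertibility of the $k_x\times k_x$ block of $P_x$ that describes entry through upper edges and exit through lower edges. The diagonal of this block consists of forward entries. So generic models are nondegenerate. By diagonal dominance, so are physical models whose forward entries exceed $1/2$. Determinant conditions of a similar kind are used for unique continuation of quantum walks in \cite{KKMS}.

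\begin{lemma}\label{lem:cauchy}
Let $R$ be nondegenerate and let $h$ be a height. Any values in the spaces $V_p$ at the lower ports extend to a unique solution. Its values at a site $x$ depend only on the lower ports attached to sites $y$ with $h(y)\le h(x)$.
\end{lemma}

\begin{proof}
Visit the sites in order of increasing height. Each lower edge of the current site is a lower port or an upper edge of a site of smaller height, so its value is known. Nondegeneracy gives exactly one choice on the upper edges.
\end{proof}

The next lemma shows that nondegeneracy can be read from the data.

\begin{lemma}\label{lem:visible}
Let $P$ and $P'$ be well posed models with $Q(P)=Q(P')$. If $P$ is nondegenerate, so is $P'$.
\end{lemma}

\begin{proof}
Suppose that the condition fails for $P'$ and a height $h$, and let $x$ be a highest site at which it fails. Since $\dim R'_x=2k_x$, some nonzero element of $R'_x$ vanishes on the lower edges. Use it at $x$. Put zero on all lower ports, and on the edges of all other sites of height at most $h(x)$. Continue through the higher sites as in Lemma \ref{lem:cauchy}.

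The result is a nonzero solution for $P'$ that vanishes on the lower ports. Its port values are also those of a solution for $P$, so they are all zero by Lemma \ref{lem:cauchy}. Thus $P'$ has a nonzero solution with zero input, a contradiction.
\end{proof}

\section{Obtaining identifiability up to gauge}\label{sec:gauge}

We now give the full statement of the first theorem.

\begin{thmA}
Let $P$ and $P'$ be well posed models on a line network, with $P$ nondegenerate. Then $Q(P)=Q(P')$ if and only if $P$ and $P'$ are gauge equivalent.
\end{thmA}

The idea is to sweep toward one extreme site from several directions. Each sweep produces solutions that vanish on some of the hidden edges of that site, and together the sweeps separate these edges.

\begin{prop}\label{prop:main}
Let $R$ and $R'$ be nondegenerate systems over $\Lambda$ on the same line network, with the same boundary space. Then exactly one gauge transformation sends $R$ to $R'$.
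\end{prop}

\begin{proof}
We prove existence by induction on $|X|$, the empty case being trivial. Choose a height $h_0$ and a site $x$ that minimizes it, and put $k=k_x$. The lower edges $p_1,\dots,p_k$ at $x$ are ports. Let $e_i$ be the edge opposite to $p_i$, and let $v_i$ point from $x$ along $e_i$. Nondegeneracy for $h_0$ and $-h_0$ shows that $R_x$ is the graph of an isomorphism
\[
T:\ \bigoplus_iV_{p_i}\longrightarrow\bigoplus_iV_{e_i}.
\]
Put $L_i=T^{-1}(V_{e_i})$. We claim that the boundary space determines each $L_i$.

Let $h$ be any height and let $S=\{i:h(v_i)>0\}$. For $h$, the lower edges at $x$ are the $p_i$ with $i\in S$ and the $e_j$ with $j\notin S$. Consider the solutions that vanish on all lower ports for $h$, except possibly on the $p_i$ with $i\in S$. By Lemma \ref{lem:cauchy}, they vanish at all sites $y$ with $h(y)<h(x)$. For $j\notin S$, the edge $e_j$ is a lower port or an edge of such a site, so they vanish on $e_j$. Their values on the $p_i$ with $i\in S$ are arbitrary.

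By nondegeneracy, their restrictions to $x$ are therefore exactly the elements of $R_x$ that vanish on all $e_j$ with $j\notin S$. Their values on $p_1,\dots,p_k$ thus form the module $\bigoplus_{i\in S}L_i$. This description involves only ports, so the boundary space determines this module. For $j\ne i$, the vectors $v_i$ and $v_j$ are not parallel, so some height has $h(v_i)>0>h(v_j)$. Intersecting the corresponding modules over $j\neq i$ gives $L_i$, which proves the claim.

Let $T'$ be the isomorphism defined by $R'_x$. The claim gives $T'T^{-1}=\bigoplus_ig_i$ with $g_i\in GL(V_{e_i})$. All values on $p_1,\dots,p_k$ occur in solutions, by Lemma \ref{lem:cauchy} for $h_0$. Hence, if $e_i$ is a port, the boundary space determines the $i$th component of $T$, and $g_i=I$. So the $g_i$ define a gauge transformation. After applying it to $R$, we may assume that $T=T'$.

Now delete $x$, along with any track that has no other site. The interior edges among the $e_i$ become ports. Since $T$ is onto, every solution on the smaller network extends to the original one. Its new port values are computed from the old ones by $T$. The two smaller systems therefore have the same boundary space, and the induction hypothesis applies.

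For uniqueness, suppose that $g$ preserves $R$. If $g$ is the identity on the lower edges at a site $y$, then it fixes $R_y$ pointwise. As $R_y$ projects onto the upper edges, $g$ is the identity there too. Induction on height gives $g=I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauge}]
Gauge equivalent models have the same boundary space. Conversely, if $Q(P)=Q(P')$, then $P'$ is nondegenerate by Lemma \ref{lem:visible}, and Proposition \ref{prop:main} applies with $\Lambda=\R$.
\end{proof}

\begin{cor}\label{cor:rank}
At every well posed nondegenerate model, the Jacobian of $P\mapsto Q(P)$ has rank $4\sum_xk_x^2-4|\E|$.
\end{cor}

\begin{proof}
A vector $\dot P$ is in the kernel exactly when $Q(P+\epsilon\dot P)=Q(P)$. By Proposition \ref{prop:main}, this holds exactly when a gauge transformation over $\R[\epsilon]/(\epsilon^2)$ sends $P$ to $P+\epsilon\dot P$. That transformation is unique, and by uniqueness over $\R$ it has the form $I+\epsilon Z$. Conversely, each $I+\epsilon Z$ sends $P$ to a model $P+\epsilon\dot P$, with $\dot P$ linear in $Z$. So the kernel has dimension $4|\E|$.
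\end{proof}

\section{Removing the gauge with time of flight or symmetry}\label{sec:remove}

Suppose that each visit to a site takes one unit of time. The first moments of the time of flight are the sums $\sum_\pi|\pi|P^\pi$ over paths between two given ports. They form the matrix
\[
Q_1(P)=\frac{d}{d\tau}\Big|_{\tau=1}Q(\tau P),
\]
which is defined for every well posed model.

We need one more condition at each site. Fix a height. At a site of a nondegenerate model, $R_x$ is the graph of an isomorphism $T$ from the lower edges to the upper edges. Number the tracks through $x$, and write $T=(T_{ij})$ in $2\times2$ blocks. On each lower edge, list the flux entering $x$ first. We call the model \textit{regular} if at every site all blocks $T_{ij}$ are invertible and
\[
(CD)_{11}\ne(DC)_{11},\qquad\text{where }C=T_{12}^{-1}T_{11},\quad D=T_{21}^{-1}T_{22}.
\]
This is a nonempty Zariski open condition on $T$. Since $T$ and $P_x$ are two affine charts of the same Grassmannian, generic models are regular.

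\begin{thm}\label{thm:time}
Let $P$ and $P'$ be well posed models on a line network, with $P$ regular. The following are equivalent.
\begin{enumerate}
\item $Q(P)=Q(P')$ and $Q_1(P)=Q_1(P')$.
\item There are nonzero numbers $\lambda_s$, equal to $1$ for states on ports, with $P'_x(t,s)=\lambda_tP_x(t,s)/\lambda_s$.
\item Every path has the same weight in $P$ and $P'$.
\end{enumerate}
\end{thm}

\begin{proof}
The factors $\lambda_s$ cancel along a path, so (2) implies (3). If (3) holds, then $Q(\tau P)=Q(\tau P')$ for small $\tau$ by the path expansion. They are then equal as rational functions, which gives (1).

Assume (1). The models $(1+\epsilon)P$ and $(1+\epsilon)P'$ have the same boundary space, and they are nondegenerate by Lemma \ref{lem:visible}. By Proposition \ref{prop:main}, they are related by a gauge transformation $g(I+\epsilon Z)$, with $g$ and $Z$ real. In particular $R'_x=gR_x$.

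Let $E_{x,e}$ be the coordinate projection of $V_e$ onto the flux leaving $x$, and put $E_x=\bigoplus_{e\ni x}E_{x,e}$. The graph of $(1+\epsilon)P_x$ is $(I+\epsilon E_x)R_x$, with scalars extended. Hence
\[
g(I+\epsilon Z)(I+\epsilon E_x)R_x=(I+\epsilon E_x)\,gR_x.
\]
It follows that $R_x$ is invariant under $Y_x=\bigoplus_{e\ni x}Y_{x,e}$, where
\[
Y_{x,e}=g_e^{-1}E_{x,e}\,g_e-E_{x,e}-Z_e.
\]
On ports we have $Y_{x,e}=0$. If $e$ joins $x$ and $y$, then $E_{x,e}+E_{y,e}=I$, so
\begin{equation}\label{eq:jump}
g_e^{-1}E_{x,e}\,g_e=E_{x,e}+\tfrac12(Y_{x,e}-Y_{y,e}).
\end{equation}

We show that $Y_x=0$ by induction on height. Let $Y_j$ and $Y_j^+$ be its blocks on the lower and upper edges. By \eqref{eq:jump} and the induction hypothesis, $\operatorname{diag}(0,1)+Y_j/2$ has trace one and determinant zero. Thus
\begin{equation}\label{eq:trace}
\operatorname{tr}Y_j=0,\qquad (Y_j)_{11}=-\tfrac12\det Y_j.
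\end{equation}
Invariance of $R_x$ means that $Y_i^+T_{ij}=T_{ij}Y_j$. So all the blocks of $Y_x$ are conjugate, with $Y_2=CY_1C^{-1}$ and $Y_1=DY_2D^{-1}$. In particular, $Y_1$ commutes with $DC$, which is not scalar because $CD\ne DC$. Therefore $Y_1=\mu I+\nu DC$ and $Y_2=\mu I+\nu CD$ for some numbers $\mu,\nu$. Their determinants agree, so their $(1,1)$ entries agree by \eqref{eq:trace}. Regularity gives $\nu=0$, and the trace gives $\mu=0$. Hence $Y_x=0$.

Now \eqref{eq:jump} says that each $g_e$ commutes with $E_{x,e}$. So $g_e$ is diagonal, which is (2).
\end{proof}

In particular, the higher moments of the time of flight carry no further information about a regular model.

\begin{cor}\label{cor:abs}
A regular physical model with positive forward entries is determined by $Q$, $Q_1$ and its absorption probabilities.
\end{cor}

\begin{proof}
Take $\lambda$ as in Theorem \ref{thm:time}. Equality of the column sums gives $\sum_tP_x(t,s)(\lambda_t-\lambda_s)=0$ for every state $s$ entering $x$. If $\lambda$ attains its maximum at $s$, it therefore also attains it at the next state along the track. Continuing to a port shows that the maximum is $1$. The same holds for the minimum.
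\end{proof}

For the models of Example \ref{ex:six}, no additional measurement is needed.

\begin{thm}\label{thm:six}
Let $P$ and $P'$ be $2d$-flux models on a finite set of voxels, with $d\ge2$. Suppose that $\alpha_x\ne\gamma_x$ for every voxel of $P$. If $Q(P)=Q(P')$, then $P=P'$.
\end{thm}

\begin{proof}
Every block in the nondegeneracy condition at $x$ equals $M=(\alpha_x-\gamma_x)I+\gamma_xJ$, where $J$ is the $d\times d$ matrix of ones. This matrix is invertible. By Theorem \ref{thm:gauge}, a gauge transformation $g$ sends $P$ to $P'$, and the corresponding matrices $M'$ are invertible too. We identify $R'_x$ with $R_x$ by $g$, and regard all fluxes as linear forms on it. On each face, the two primed fluxes span the same plane as the two unprimed ones.

Let $u_i^\pm$ and $w_i^\pm$ be the fluxes entering and leaving $x$ through its upper and lower faces in the $i$th coordinate direction. Put $\rho_x=\beta_x-\alpha_x$, so $|\rho_x|<1$. The equations at $x$ are
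\[
w_i^\pm-\rho_xu_i^\pm=\ell_i,\qquad\text{where }\ell=M(u^-+u^+).
\]
Thus the forms $u_i^-,\ell_i$ are a basis of $R_x^*$, and $u^+=K\ell-u^-$ with $K=M^{-1}$. The diagonal entries of $K$ are equal, and its other entries are nonzero. Hence the planes $\langle u_i^-,\ell_i\rangle$ and $\langle u_i^+,\ell_i\rangle$ of two opposite faces meet exactly in $\langle\ell_i\rangle$. The same holds for $P'$, so $\ell'_i$ is proportional to $\ell_i$ at every voxel.

Order the voxels lexicographically, and call the voxels with a given first coordinate a layer. We prove by induction that $P'_x=P_x$ and that $g=I$ on all faces of $x$. Suppose that this holds for the voxels before $x$. Then $g=I$ on the lower face in direction $1$ of every voxel $y$ in the layer of $x$. At such a voxel, $w_1^--\rho'_yu_1^-$ is proportional to $w_1^--\rho_yu_1^-$, so $\rho'_y=\rho_y$.

At $x$ itself, $g=I$ on all lower faces. So $(u^-)'=u^-$, $\ell'=\ell$ and $(u^+)'-u^+=(K'-K)\ell$. Since $(u_i^+)'\in\langle u_i^+,\ell_i\rangle$, comparison of the coefficients of $u_i^-$ shows that $(u_i^+)'-u_i^+$ is a multiple of $\ell_i$. Therefore $K'-K=\delta I$ for some $\delta$.

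If the upper face in direction $2$ is a port, then $\delta=0$. Otherwise it is shared with a voxel $y$ of the same layer. In the fluxes on this face, the form $\ell_2$ of the voxel $y$ is
\[
u_2^+-\rho_yw_2^+=(1-\rho_x\rho_y)u_2^+-\rho_y\ell_2 .
\]
Its primed version is obtained by adding $(1-\rho_x\rho_y)\delta\ell_2$. The two are proportional and $\rho_x\rho_y\ne1$, so again $\delta=0$.

Thus $M'=M$ and $\rho'_x=\rho_x$, which gives $P'_x=P_x$. Also $(u^+)'=u^+$ and $(w^+)'=w^+$, so $g=I$ on the upper faces.
\end{proof}

\section{Explicit inversion and consistency conditions}\label{sec:range}

In this section the voxels fill $\Omega=\prod_{i=1}^d[0,n_i]$, where $d\ge2$ and all $n_i\ge2$. We identify edges with faces.

A \textit{box} is a subset of $\Omega$ that is a product of closed intervals with integer endpoints. Its side lengths $l_i$ may be zero. For a box $B$, put
\[
t(B)=\sum_i\prod_{j\ne i}l_j.
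\]
There are $t(\Omega)$ tracks and $2t(\Omega)$ ports. A \textit{half-box} is a box of the form $\Omega\cap\{y_i\le c\}$ or $\Omega\cap\{y_i\ge c\}$. For a lattice point $a\in\Omega$, the \textit{cross} $\Sigma_a$ is the set of faces lying in one of the hyperplanes $y_i=a_i$. A box $B$ that contains $a$ contains exactly $t(B)$ faces of $\Sigma_a$.

\begin{defn}
Let $p$ be a port, and let $z$ be the center of the unit cube outside $\Omega$ that has $p$ as a face. The \textit{sign vector} of $p$ relative to $a$ is $(\operatorname{sign}(z_i-a_i))_i$. Let $A_a^+$ and $A_a^-$ be the sets of ports for which the product of these signs is $+1$ and $-1$. Each contains one port of every track. The \textit{checkerboard minors} of a matrix $Q$ indexed by the ports are the determinants of the blocks $Q_{A_a^+,A_a^-}$ and $Q_{A_a^-,A_a^+}$.
\end{defn}

\begin{thmB}
A real matrix $Q$ indexed by the ports equals $Q(P)$ for a well posed nondegenerate model $P$ if and only if the following hold.
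\begin{enumerate}
\item[(i)] For each $i$ and each integer $0<c<n_i$, if $A$ is the set of ports on either side of the hyperplane $y_i=c$, then $\rank Q_{A,A^c}\le\prod_{j\ne i}n_j$.
\item[(ii)] The checkerboard minors at all lattice points of $\Omega$ are nonzero.
\end{enumerate}
\end{thmB}

We first translate these conditions. Let $\W$ be the space of linear forms in the input, so $\dim\W=2t(\Omega)$. For a port $p$, let $U_p\subset\W$ be spanned by the $p$th coordinate and the $p$th row of $Q$. For half-boxes $H$ and general boxes $B$, define
\begin{equation}\label{eq:U}
U(H)=\sum_{p\subset H}U_p,\qquad U(B)=\bigcap_{H\supset B}U(H).
\end{equation}
The two definitions agree on half-boxes, and $U$ preserves inclusions. If two boxes meet, any half-box that contains their intersection contains one of them. Hence $U(B\cap B')=U(B)\cap U(B')$.

For any set $A$ of ports, $\dim\sum_{p\in A}U_p=|A|+\rank Q_{A,A^c}$. For the half-boxes in (i), $2t(H)=|A|+\prod_{j\ne i}n_j$. So (i) is equivalent to
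\begin{equation}\label{eq:i}
\dim U(H)\le2t(H)\quad\text{for all half-boxes }H,
\end{equation}
the cases $c=0$ and $c=n_i$ being automatic. Likewise, (ii) is equivalent to
\begin{equation}\label{eq:ii}
\W=\bigoplus_{p\in A_a^+}U_p=\bigoplus_{p\in A_a^-}U_p\quad\text{for all }a,\qquad\dim U_p=2.
\end{equation}

For $\sigma\in\{\pm\}^d$, let $v_\sigma$ be the corresponding vertex of $\Omega$. Given $a$, the \textit{orthant} $O_\sigma$ is the box with opposite corners $a$ and $v_\sigma$. We call it even or odd according to the product of the signs. The faces of $\Sigma_{v_\sigma}$ in $O_\sigma$ are exactly the ports with sign vector $\sigma$. If $\sigma$ and $\sigma'$ differ only in position $i$, we call $O_\sigma\cap O_{\sigma'}$ an \textit{$i$-wall}. Orthants and walls are indexed by their signs, even when some side lengths vanish. The walls partition the faces of $\Sigma_a$, and each wall belongs to one even and one odd orthant.

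The next proposition is the inversion formula.

\begin{prop}\label{prop:formula}
Let $Q=Q(P)$, with $P$ well posed and nondegenerate. For every face $f$, the two fluxes through $f$, viewed as forms in the input, are a basis of $U(f)$. Moreover, (i) and (ii) hold.
\end{prop}

\begin{proof}
Let $\Phi_f\subset\W$ be the span of the two fluxes, and fix a lattice point $a$. In each voxel, call the $d$ faces at its corner nearest to $a$ inner, and call the others outer. A face of $\Sigma_a$ is never outer, and every other face is outer for exactly one voxel. By nondegeneracy, arbitrary values on $\Sigma_a$ extend uniquely to a solution, working outward from $a$. Thus $\W=\bigoplus_{f\in\Sigma_a}\Phi_f$, with summands of dimension two.

If a box $B$ contains $a$, this procedure computes the values on all faces in $B$ from those on the faces of $\Sigma_a$ in $B$. Taking $a$ to be a vertex of $\Omega$ in a half-box $H$, we find that $U(H)=\sum_{f\subset H}\Phi_f$. It follows that, for any lattice point $a\in B$,
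\[
U(B)=\bigoplus_{f\in\Sigma_a,\ f\subset B}\Phi_f ,
\]
first for half-boxes and then, by intersection, for all boxes. This gives $U(f)=\Phi_f$ and \eqref{eq:i}. It also shows that $\W$ is the direct sum of the $U(O_\sigma)$ over the orthants of either parity. Applying the formula at $v_\sigma$ to each $O_\sigma$ gives \eqref{eq:ii}.
\end{proof}

For the converse we must construct the hidden fluxes from $Q$ alone. We will use the following observation twice.

\begin{lemma}\label{lem:coord}
Assume \eqref{eq:i}. Suppose that $\W=\bigoplus_{f\in\Sigma_a}N_f$, where $\dim N_f=2$ and $N_f\subset U(f)$. Then for each box $B$ containing $a$, the space $U(B)$ is the sum of the $N_f$ with $f\subset B$.
\end{lemma}

\begin{proof}
For a half-box, this sum lies in $U(B)$ and has dimension $2t(B)$, so equality follows from \eqref{eq:i}. The general case follows by intersection.
\end{proof}

\begin{lemma}\label{lem:cross}
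Assume \eqref{eq:i} and \eqref{eq:ii}. Then $\dim U(f)=2$ for every face $f$, and $\W=\bigoplus_{f\in\Sigma_a}U(f)$ for every lattice point $a$.
\end{lemma}

\begin{proof}
For a vertex $v$ of $\Omega$, the cross $\Sigma_v$ is one of the sets $A_v^\pm$. So Lemma \ref{lem:coord} applies at $v$ with $N_p=U_p$. Hence $\dim U(B)=2t(B)$ for every box containing a vertex of $\Omega$. Now fix $a$. The space $U(O_\sigma)$ is the sum of the $U_p$ over the ports with sign vector $\sigma$, so \eqref{eq:ii} becomes
\begin{equation}\label{eq:parity}
\W=\bigoplus_{\sigma\text{ even}}U(O_\sigma)=\bigoplus_{\sigma\text{ odd}}U(O_\sigma).
\end{equation}

We next split $\W$ along the walls. Let $O\cap O'$ be a wall. Both $U(O)$ and $U(O')$ lie in $U(O\cup O')$, and $O\cup O'$ is a box containing a vertex of $\Omega$. Since $t$ is affine in each side length,
\[
\dim U(O\cap O')\ \ge\ 2t(O)+2t(O')-2t(O\cup O')=2t(O\cap O').
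\]
The spaces of the $d$ walls of $O$ lie in distinct summands of the opposite parity in \eqref{eq:parity}, so they are independent. The values of $t$ on these walls add up to $t(O)$. Therefore equality holds above, and $U(O)$ is the direct sum of its wall spaces. By \eqref{eq:parity}, $\W$ is the direct sum of all the wall spaces at $a$.

By \eqref{eq:i} and a dimension count, $U(\Omega\cap\{y_j\le a_j\})$ is the sum of the wall spaces of the orthants with $\sigma_j=-$. The same holds for $y_j\ge a_j$ and $\sigma_j=+$. Fix $i$ and let $\Gamma=\Omega\cap\{y_i=a_i\}$. Taking intersections, $U(\Gamma)$ is the sum of the spaces of the $i$-walls. For $j\ne i$, it splits according to $\sigma_j$ as
\[
U(\Gamma)=U(\Gamma\cap\{y_j\le a_j\})\oplus U(\Gamma\cap\{y_j\ge a_j\}).
\]

Now let $a$ vary in $\Gamma$. For $j\ne i$ and $0\le c\le n_j$, let $\Pi_{j,c}$ be the projection of $U(\Gamma)$ onto the first summand along the second, for $a_j=c$. It depends only on $j$ and $c$. Projections with different $j$ commute, because they act as scalars on the wall spaces at a common point $a$. For fixed $j$, the images increase with $c$ and the kernels decrease. Thus $\Pi_{j,c}\Pi_{j,c'}=\Pi_{j,c'}\Pi_{j,c}=\Pi_{j,c}$ for $c\le c'$. Also $\Pi_{j,0}=0$ and $\Pi_{j,n_j}=I$, since a wall with $t=0$ has the zero space.

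It follows that the operators
\[
\prod_{j\ne i}(\Pi_{j,c_j}-\Pi_{j,c_j-1}),\qquad1\le c_j\le n_j,
\]
are the projections of a direct sum decomposition of $U(\Gamma)$. The image of this operator is $U(f)$, where $f\subset\Gamma$ is the face given by $c_j-1\le y_j\le c_j$. The product $\prod_{j\ne i}\Pi_{j,c_j}$ projects onto a wall space, so it has trace $2\prod_{j\ne i}c_j$. Expanding the displayed product and taking traces gives $\dim U(f)=2$. Finally, $\W$ is the direct sum of the spaces $U(\Gamma)$ over the $d$ hyperplanes through $a$, which gives the second assertion.
\end{proof}

We also need Rado's theorem \cite{Rado}, in the following form. Subspaces $N_1,\dots,N_m$ of a finite dimensional vector space have linearly independent representatives if any $r$ of them span a space of dimension at least $r$, for every $r$.

\begin{proof}[Proof of Theorem \ref{thm:range}]
Necessity is part of Proposition \ref{prop:formula}. Assume (i) and (ii). By Lemma \ref{lem:cross}, $U(p)=U_p$ for every port. By Lemmas \ref{lem:cross} and \ref{lem:coord}, for every voxel $x$ and every corner $a$ of $x$,
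\begin{equation}\label{eq:corner}
U(x)=\bigoplus_{a\in f\subset x}U(f).
\end{equation}

We assign a form in $\W$ to each state. On a port $p$, use the $p$th coordinate for the inward state and the $p$th row of $Q$ for the outward state. On an interior face $f$, use a generic ordered basis of $U(f)$.

We claim that the $2d$ forms entering a voxel $x$ are a basis of $U(x)$. This is the nonvanishing of a polynomial in the choices, so it suffices to treat one voxel at a time. Apply Rado's theorem to the planes $U(f)$ of its interior faces and the lines of the inward forms on its ports. Since all $n_i\ge2$, two opposite faces are never both ports. From any $r$ of these subspaces, keep one for each coordinate direction represented, choosing a plane where possible. The kept subspaces are independent by \eqref{eq:corner}, and their dimensions add up to at least $r$. This proves the claim.

The forms leaving $x$ also lie in $U(x)$. Let $P_x$ express them in terms of the entering forms. Evaluating all the forms at a vector gives a solution for $P$, with that vector as input and its image under $Q$ as output. By the claim, these solutions restrict onto each $R_x$. So \eqref{eq:corner} says that $P$ is nondegenerate. By Lemma \ref{lem:cauchy}, its solution space has dimension $2t(\Omega)$, so we have found all its solutions. Hence $P$ is well posed and $Q(P)=Q$.
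\end{proof}

\begin{rmk}
The proof reconstructs a model from the sums and intersections in \eqref{eq:U}, with no recursion through the voxels. These spaces have constant dimension on the matrices satisfying (i) and (ii), so they vary continuously there. Let $P_0$ be a nondegenerate physical model whose entries and absorption probabilities are all positive. If $Q$ is sufficiently close to $Q(P_0)$ and satisfies (i), we can choose the bases close to the fluxes of $P_0$. The resulting model is close to $P_0$, and so it is physical.
\end{rmk}

\section{Examples}\label{sec:ex}

\begin{ex}\textit{Square arrays.}
An $n\times n$ array has $16n^2$ parameters and $2n(n-1)$ interior edges. By Corollary \ref{cor:rank}, the data have $8n(n+1)$ degrees of freedom. For $n=2$, condition (i) says that four disjoint $4\times4$ blocks of the $8\times8$ matrix $Q$ have rank at most two. Each condition has codimension four, which leaves dimension $48$, as it should.
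\end{ex}

\begin{ex}\textit{Cubic arrays.}
An $n\times n\times n$ array has $36n^3$ parameters and $3n^2(n-1)$ interior edges. The matrix $Q$ determines $24n^3+12n^2$ independent functions of them, and adding $Q_1$ raises this number to $30n^3+6n^2$. For $n=2$ the counts are $240$ and $264$, out of $288$. Where the checkerboard minors are nonzero, the $6(n-1)$ rank conditions in (i) account for all the relations among the $36n^4$ entries of $Q$.
\end{ex}

\begin{ex}\textit{More directions.}
Theorems \ref{thm:gauge} and \ref{thm:time} allow more tracks through a site than there are dimensions. They apply to finite pieces of the triangular lattice, where $k_x=3$. They also apply to the cubic lattice with motion toward all $26$ neighbors, where $k_x=13$.
\end{ex}

\begin{ex}\textit{An opaque shell.}
In a $3\times3$ array, let the eight outer pixels absorb every photon. Then $Q=0$, whatever the central pixel does. A transparent central pixel satisfies the condition of Definition \ref{def:nondeg} and an opaque one does not, so the two resulting models are not gauge equivalent. Thus Theorem \ref{thm:gauge} needs some hypothesis on $P$.
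\end{ex}

\section{Conclusions}

For nondegenerate models, stationary boundary data lose exactly one $2\times2$ change of basis per interior edge. The mean time of flight generically reduces this to a diagonal scaling, which known absorption then removes. The six-flux model has no ambiguity at all when forward and sideways probabilities differ. On rectangular arrays, planar cuts and checkerboard minors describe all possible data of nondegenerate real models.

Three questions remain. We have not described globally which data come from physical models. We have not treated degenerate voxels, including six-flux voxels with $\alpha_x=\gamma_x$. Finally, it would be useful to know how the conditioning of \eqref{eq:U} depends on depth, and what can be recovered from only part of the boundary.

\end{document}
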